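# A short proof of Bordellès' theorem on $\sum_{n\le x}\Lambda(\lfloor x/n\rfloor)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the asymptotic formula for $\sum_{n\le x}\Lambda(\lfloor x/n\rfloor)$ with error $O(x^{9/19+\varepsilon})$. This contains Bordellès' theorem for every exponent pair. The proof consists of three short lemmas and Vaughan's identity. It quotes only the divisor bound, the Fourier series of the fractional part and the second derivative test. The same lemmas give Bordellès' results for the divisor functions $\tau_r$.

## 1. Introduction

For a real arithmetic function $f$ with $f(n)\ll_\varepsilon n^\varepsilon$, put
$$E_f(x)=\sum_{n\le x}f\left(\left\lfloor \frac xn\right\rfloor\right)-x\sum_{d\ge1}\frac{f(d)}{d(d+1)}.$$
These sums were introduced in [2]. The bound $E_f(x)\ll x^{1/2+\varepsilon}$ always holds, and Ma and Wu [8] lowered the exponent to $35/71$ for $f=\Lambda$.

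The main theorem of Bordellès [1, Theorem 1.1] states that
$$E_\Lambda(x)\ll_\varepsilon x^{\frac{14(k+1)}{29k-\ell+30}+\varepsilon}\tag{1}$$
for every exponent pair $(k,\ell)$ with $k\le\frac16$, $3k+4\ell\ge1$ and $\ell^2+\ell+3-k(5-\ell)-9k^2>0$. Bourgain's exponent pair gives $97/203$.

Later exponents are $9/19$ (Liu, Wu and Yang [6]), $92/195$ (Zhang [13]), $8/17$ (Zhai [12]) and $22/47$ (Lü and Xu [7]). The record, as reported in [11], is $7/15$, due to Chen, Hu and Wu. We prove the following.

**Theorem 1.** *For every $\varepsilon>0$ and $x\ge2$, we have $E_\Lambda(x)\ll_\varepsilon x^{9/19+\varepsilon}$.*

Every exponent pair has $k\ge0$ and $\frac12\le\ell\le1$, so that (compare [6])
$$\frac{14(k+1)}{29k-\ell+30}\ge\frac{28}{59}>\frac9{19}.$$
Theorem 1 therefore gives (1) for all exponent pairs, known or conjectured, without the side conditions.

### What is new

The exponent $9/19$ is due to Liu, Wu and Yang. The contribution here is a simpler proof.

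Bordellès' proof rests on Baker's theorem on bilinear exponential sums. The proofs in [12] and [13] use theorems of Robert and Sargos. The simplest earlier proof known to me is that of [6]. Besides Vaughan's identity, it needs:

- Vaaler's approximation theorem, with a separate exponential sum estimate for the remainder;
- the Fouvry–Iwaniec spacing lemma [3];
- two bounds for general three-dimensional exponential sums, proved for different ranges of the parameters;
- a separation of variables to remove the condition $D<mn\le2D$;
- a type I estimate imported from [8];
- successive optimisations in three parameters.

None of these is needed below. Three observations replace them.

1. **The Fourier series can be cut at a height proportional to $d$.** The entire truncation error is then controlled by the divisor bound, and small $d$ disappear from the sum. The same cut makes the type I estimate immediate over the whole range that Vaughan's identity requires.
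2. **One integer governs the type II sum.** This is the determinant $\Delta=ha'-h'a$. It fixes the size of the second derivative, and the divisor bound shows how often each value of $\Delta$ occurs.
3. **One number serves as both Vaughan's cut-off and the range of $\Delta$.** With $U=x^{2/19}$ in both roles, there are no ranges to distinguish and nothing to optimise.

The individual devices are classical. In particular, I keep Heath-Brown's idea [5] of sorting the pairs $(h,a)$ by the size of $h/a$ before applying Cauchy's inequality. It was applied to this problem in [6] and [12]. As in [12], the summation conditions stay inside Cauchy's inequality.

### Notation and tools

Write $e(t)=e^{2\pi it}$. Let $\|t\|$ be the distance from $t$ to the nearest integer, and let $*$ denote Dirichlet convolution. The notation $X\lesssim Z$ means that $|X|\ll_\varepsilon x^\varepsilon Z$ for every $\varepsilon>0$.

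We use the divisor bound $\tau(n)\ll_\varepsilon n^\varepsilon$ and the following textbook estimate [4, Theorem 2.2]. The appendix recalls its proof.

**Second derivative test.** *Let $B\ge1$, and let $F$ be a real $C^2$ function with $|F''|\asymp\lambda>0$ on an interval $I$ of length at most $B$. Then*
$$\sum_{b\in I}e(F(b))\ll B\lambda^{1/2}+\lambda^{-1/2}.\tag{2}$$

Replacing $x$ by $\lfloor x\rfloor+\frac12$ changes $E_f(x)$ by $O(1)$. We therefore assume that $x$ is large and $x\in\mathbb Z+\frac12$.

## 2. Proof of Theorem 1

### Reduction to exponential sums

Let $1\le y\le x$ and $Y=x/y$. For $\delta\in\{0,1\}$ put
$$T_\delta(f)=\sum_{h\ge1}\frac1h\sum_{hy<d\le Y}f(d)\,e\left(\frac{hx}{d+\delta}\right).$$

**Lemma 1.** $E_f(x)\lesssim y+|T_0(f)|+|T_1(f)|$.

*Proof.* Let $\rho(t)=\frac12-\{t\}$. The number of $n$ with $\lfloor x/n\rfloor=d$ is
$$\left\lfloor\frac xd\right\rfloor-\left\lfloor\frac x{d+1}\right\rfloor=\frac{x}{d(d+1)}+\rho\left(\frac xd\right)-\rho\left(\frac x{d+1}\right).$$
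Fewer than $y$ values of $n$ have $\lfloor x/n\rfloor>Y$, and $x\sum_{d>Y}|f(d)|d^{-2}\lesssim y$. Hence
$$E_f(x)=\sum_{d\le Y}f(d)\left(\rho\left(\frac xd\right)-\rho\left(\frac x{d+1}\right)\right)+O(yx^\varepsilon).$$
Insert the series $\rho(t)=\sum_{h\ge1}\sin(2\pi ht)/(\pi h)$, valid for $t\notin\mathbb Z$. The terms with $h<d/y$ give $\pi^{-1}\operatorname{Im}(T_0(f)-T_1(f))$.

By partial summation, the terms with $h\ge d/y$ in $\rho(x/(d+\delta))$ have sum
$$\ll\frac{y}{d\,\|x/(d+\delta)\|}\ll\frac{y}{|x-m|},$$
where $m$ is a multiple of $d+\delta$ nearest to $x$. Here $1\le m<2x$ and $|x-m|\ge\frac12$. For each $\delta$, a given $m$ arises from at most $\tau(m)$ values of $d$. The total error is therefore
$$\lesssim y\sum_{m<2x}\frac{\tau(m)}{|x-m|}\lesssim y.\qquad\square$$

### Two bilinear estimates

For the rest of this section, fix $\delta$, write $T=T_\delta$, and put
$$x=H^{19},\qquad y=H^9,\qquad Y=H^{10},\qquad U=H^2.$$
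Only $h<H$ occur in $T$. Let $\alpha,\beta$ be arithmetic functions that are $\lesssim1$ on $[1,x]$. Then
$$T(\alpha*\beta)=\sum_{\substack{h,a,b\\ hy<ab\le Y}}\frac{\alpha(a)\beta(b)}h\,e(\phi_{h,a}(b)),\qquad \phi_{h,a}(t)=\frac{hx}{at+\delta},$$
and
$$\phi_{h,a}''(t)=\frac{2x}{t^3}\cdot\frac ha\left(1+\frac\delta{at}\right)^{-3}.\tag{3}$$

**Lemma 2.** *If $\alpha$ is supported on $[1,U^2]$ and $\beta$ is $1$ or $\log$, then $T(\alpha*\beta)\lesssim H^9$.*

*Proof.* Fix $h$ and $a$. Cover the range of $b$ by $O(\log x)$ intervals $(B,2B]$ with $hy\le aB\le Y$. On any subinterval $I$ of one of them, (2) with $\lambda=hx/(aB^3)$ gives
$$\sum_{b\in I}e(\phi_{h,a}(b))\ll\left(\frac{hx}{aB}\right)^{1/2}+\frac{(aB)^{3/2}}{a(hx)^{1/2}}\le H^5+\frac{H^{11/2}}a.$$
By partial summation, a weight $\log b$ costs a factor $O(\log x)$. Now sum over $a\le H^4$, and over $h<H$ with weight $1/h$. $\square$

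**Lemma 3.** *If $\alpha$ and $\beta$ both vanish on $[1,U]$, then $T(\alpha*\beta)\lesssim H^9$.*

*Proof.* It suffices to bound each of the $O(\log^3x)$ pieces $\Sigma$ of the sum given by
$$J\le h<2J,\qquad A<a\le2A,\qquad B<b\le2B,$$
where $1\le J<H$, $A,B\ge U$ and $AB\le Y$. By symmetry we may assume $A\le B$. Then
$$G:=AB^{1/2}\le(AB)^{3/4}\le H^{15/2}.$$

Sort the pairs $(h,a)$ into classes $\mathcal C$ according to the integer part of $(A^2/U)(h/a)$. Since $A\ge U$, there are $O(AJ/U)$ classes. Two pairs in the same class satisfy $|h/a-h'/a'|<U/A^2$, so the integer
$$\Delta=ha'-h'a$$
satisfies $|\Delta|<4U$. Cauchy's inequality over $b$ and $\mathcal C$ gives
$$|\Sigma|^2\lesssim\frac{ABJ}U\sum_{\mathcal C}\sum_{B<b\le2B}\Bigg|\sum_{\substack{(h,a)\in\mathcal C\\ hy<ab\le Y}}\frac{\alpha(a)}h\,e(\phi_{h,a}(b))\Bigg|^2
\lesssim\frac{AB}{UJ}\sum_{\substack{h,a,h',a'\\|\Delta|<4U}}\Bigg|\sum_{b\in I}e(F(b))\Bigg|.$$
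Here $F=\phi_{h,a}-\phi_{h',a'}$, and $I\subset(B,2B]$ is an interval depending on $h,a,h',a'$.

Each value of $\Delta$ occurs $\lesssim AJ$ times. Indeed, $\Delta$, $h$ and $a'$ determine the product $h'a$, and the divisor bound applies.

If $\Delta=0$, the inner sum is trivially $O(B)$. If $\Delta\ne0$, then by (3),
$$|F''(t)|=\frac{2x}{aa't^3}\,\bigl|\Delta+O(J/B)\bigr|\asymp\frac{|\Delta|x}{G^2B^2},$$
because $J/B<1/H$ and $H$ is large. Since $1\le|\Delta|<4U$, (2) bounds the inner sum by
$$\ll\frac{(Ux)^{1/2}}G+\frac{GB}{x^{1/2}}.$$

Using $A^2B=G^2$, we obtain
$$|\Sigma|^2\lesssim G^2\left(\frac BU+\frac{(Ux)^{1/2}}G+\frac{GB}{x^{1/2}}\right)
=\frac{(AB)^2}U+G(Ux)^{1/2}+\frac{G(AB)^2}{x^{1/2}}.$$
The three terms are at most $H^{20-2}$, $H^{15/2+21/2}$ and $H^{15/2+20-19/2}$. Each of these equals $H^{18}$. $\square$

### Conclusion

Let $g_\le$ and $g_>$ be the restrictions of a function $g$ to $[1,U]$ and $(U,\infty)$. From $\Lambda_>=(\mu_\le+\mu_>)*1*\Lambda_>$ and $1*\Lambda_>=\log-1*\Lambda_\le$ we get Vaughan's identity [10]:
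$$\Lambda_>=\mu_\le*\log\;-\;(\mu_\le*\Lambda_\le)*1\;+\;\mu_>*(1*\Lambda_>).$$
Both functions in parentheses are bounded in absolute value by $\log$. Lemma 2 applies to the first two terms and Lemma 3 to the third.

Only $d>y>U$ occur in $T$, so $T(\Lambda)=T(\Lambda_>)\lesssim H^9$. Lemma 1 now gives $E_\Lambda(x)\lesssim H^9=x^{9/19}$. This proves Theorem 1, and hence (1). $\blacksquare$

## 3. The divisor functions

This section is not needed for Theorem 1. It recovers Bordellès' companion results for $\tau_r$.

**Theorem 2.** *Fix $r\ge2$.*

*(a) We have $E_{\tau_r}(x)\lesssim x^{9/19}$.*

*(b) If $(k,\ell)$ is an exponent pair with $1-\ell>k(r-1)$, then*
$$E_{\tau_r}(x)\lesssim x^{\frac{k(r-1)+\ell+r-1}{k(r-1)+\ell+2r-1}}.$$

Part (b) is [1, Theorem 1.2]. Part (a) is stronger than every numerical exponent for $\tau_r$ in [1, Corollary 1.3]. It was first obtained by Zhang for $r\ge3$ (see [13]), and smaller exponents are known [9, 12, 13].

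*Proof of (a).* Keep the parameters of Section 2. Given a factorisation $d=n_1\cdots n_r>y$, let $j$ be the least index with $n_1\cdots n_j>U$. Put $p=n_1\cdots n_{j-1}\le U$ and $s=n_{j+1}\cdots n_r$.

For each $j$, the factorisations with $s>U$ are covered by Lemma 3, with $a=pn_j$ and $b=s$. Those with $s\le U$ are covered by Lemma 2, with $a=ps\le U^2$ and $b=n_j$. In the second case the condition $pn_j>U$ is automatic, since $d>U^2$. Now apply Lemma 1. $\square$

*Proof of (b).* The definition of an exponent pair [4, (3.3.4)] gives
$$\sum_{b\in I}e\left(\frac z{b+\eta}\right)\ll\left(\frac z{B^2}\right)^kB^\ell+\frac{B^2}z\tag{4}$$
for $z>0$, $0\le\eta\le1$, $B\ge1$ and any interval $I\subset[B,2B]$.

Put $\sigma=(k(r-1)+\ell+r-1)/r$, so that $\frac12\le\sigma<1$. In Lemma 1 take $y=x^{\sigma/(1+\sigma)}=Y^\sigma$, which is the asserted bound.

Sort the factorisations $d=n_1\cdots n_r$ by the first position at which the largest factor $b$ occurs, and by the dyadic range $B\le b<2B$. Fix $h$ and the other factors, and let $a$ be the product of those factors. Then $b$ runs over an interval. If this interval is not empty, then $hy<2aB$, $aB\le Y$ and $a\le(2B)^{r-1}$.

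By (4) with $z=hx/a$ and $\eta=\delta/a$, the sum over $b$ is $\ll Y^kB^{\ell-k}+YB/x$. There are $\lesssim\min(B^{r-1},Y/B)$ choices for the other factors. Hence
$$T_\delta(\tau_r)\lesssim\max_{B\ge1}\Bigl(Y^kB^{\ell-k}\min(B^{r-1},Y/B)\Bigr)+\frac{Y^2}x.$$
Since $0\le\ell-k\le1$, the maximum is attained at $B=Y^{1/r}$ and equals $Y^\sigma=y$. Also $Y^2/x=Y^{1-\sigma}\le y$. Lemma 1 completes the proof. $\square$

## Appendix: the second derivative test

For completeness, here is a standard proof of (2) up to a factor $\log(2+1/\lambda)$. This factor is harmless above, where always $\lambda\ge x/Y^3>1/x$.

The case $\lambda\ge1$ is trivial. Otherwise put $L=\lceil\lambda^{-1/2}\rceil$. Then
$$\sum_{n\in I}e(F(n))=\frac1L\sum_{n:\,[n,n+L]\subset I}\ \sum_{j=1}^Le(F(n+j))+O(L).$$
The function $t\mapsto F(n+t)-tF'(n)$ has variation $O(\lambda L^2)=O(1)$ on $[0,L]$. By partial summation and the geometric series, the inner sum is $\ll\min(L,\|F'(n)\|^{-1})$.

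The numbers $F'(n)$ are spaced $\gg\lambda$ apart in an interval of length $O(B\lambda)$. These minima therefore add up to
$$\ll(B\lambda+1)\bigl(L+\lambda^{-1}\log(2+1/\lambda)\bigr).$$
Dividing by $L$ gives the claim.
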